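\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\lbd{\lambda}
\def\Ga{\Gamma}
\def\esp{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\bF{\bar F}
\def\bG{\bar G}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\L{\mathbf{L}}
\def\W{\mathbf{W}}
\def\Y{\mathbf{Y}}
\def\Un{\mathbf{1}}
\def\Dap{\mathrm{D}_{0+}^\a}
\def\Dm{\mathrm{D}_{-}^\a}
\def\Dp{\mathrm{D}_{+}^\a}
\def\Ip{\mathrm{I}_{+}^\a}
\def\elaw{\stackrel{d}{=}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{A short derivation of the fractional extreme distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Extreme distribution; Feynman--Kac formula; Fractional hazard rate; Stable subordinator}
\subjclass[2020]{26A33; 60E05; 60G52; 60J55}

\begin{abstract}
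Boudabsa, Simon and Vallois showed that the differential equations of the Weibull, Fr\'echet and Gumbel laws still determine a distribution function when the derivative has order $\a\in[0,1]$, and they expressed the three solutions through an $\a$-stable subordinator. We prove their three theorems together, for all values of the parameters, from the Markov property at fixed times, the Beta integral and scaling. The proof needs no series, no moment problem, no time change and no special function other than $\Ga$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\L$ be a standard exponential random variable and let $\rho>0$. The three types of extreme value theory are represented by the Weibull, Fr\'echet and Gumbel variables
$$\W_\rho=\L^{1/\rho},\qquad \F_\rho=\L^{-1/\rho},\qquad \G=\log\L.$$
Write $\bF=1-F$, and let $x_+^p$ stand for $x^p$ if $x>0$ and for $0$ otherwise, whatever the sign of $p$. The distribution functions of $\W_\rho$ and $\G$ solve $F'=h\bF$, with hazard rates $h(x)=\rho x_+^{\rho-1}$ and $h(x)=e^x$. The same equation governs $\F_\rho$ after the reflection $x\mapsto-x$. In each case
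\begin{equation}\label{classic}
\bF(x)=\exp\Big\{-\int_0^\infty h(x-t)\,dt\Big\}.
\end{equation}

Boudabsa, Simon and Vallois \cite{BSV} replaced the derivative with one of the Liouville derivatives $\Dap$, $\Dm$, $\Dp$ of order $\a\in[0,1]$, whose definitions are recalled in the Appendix. The model example is a constant hazard rate on the half-line, which gives Pillai's Mittag-Leffler distribution \cite{P}. The general solutions involve the $\a$-stable subordinator $\sigma$, taken independent of $\L$ and normalized by
$$\esp[e^{-q\sigma_t}]=e^{-tq^\a},\qquad q>0,\ t\ge0.$$
For $\a=1$ this means $\sigma_t=t$. For $\a=0$ the process jumps from $0$ to $\infty$ at a standard exponential time. Set
$$\Y_+=\int_0^\infty(1-\sigma_t)_+^{\rho-\a}\,dt,\qquad
\Y_-=\int_0^\infty(1+\sigma_t)^{-\rho-\a}\,dt,\qquad
\Y_0=\int_0^\infty e^{-\sigma_t}\,dt.$$
The following are the main results of \cite{BSV}, with the same numbering.

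\begin{theo}\label{Weib}
Let $\a\in[0,1]$ and $\lbd,\rho>0$. Exactly one distribution function $F$ satisfies $F(0)=0$ and
$$\Dap F(x)=\lbd\,x^{\rho-\a}\,\bF(x),\qquad x>0.$$
It is that of $\W_\rho\times(\lbd\Y_+)^{-1/\rho}$.
\end{theo}

\begin{theo}\label{Fresh}
Let $\a\in[0,1]$ and $\lbd,\rho>0$. Exactly one distribution function $F$ satisfies $F(0)=0$ and
$$\Dm\bF(x)=\lbd\,x^{-\rho-\a}\,F(x),\qquad x>0.$$
It is that of $\F_\rho\times(\lbd\Y_-)^{1/\rho}$.
\end{theo}

\begin{theo}\label{Gumb}
Let $\a\in[0,1]$ and $\lbd>0$. Exactly one distribution function $F$ satisfies
$$\Dp F(x)=\lbd^\a e^{\lbd x}\,\bF(x),\qquad x\in\rl.$$
It is that of $\lbd^{-1}(\G-\log\Y_0)$.
\end{theo}

We show that the equations hold at every point. For $\a\in(0,1)$ we obtain uniqueness even among distribution functions which satisfy them only almost everywhere. One convention is necessary. In Theorem \ref{Fresh}, when $0<\a<1$ and $\rho\le1-\a$, the integral that has to be differentiated to obtain $\Dm\bF$ diverges, although its increments converge. We therefore define the derivative through these increments, in \eqref{D} below. The Appendix shows that this cannot be avoided in that range, and that in all other cases the theorems hold with the literal definition as well.

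The proof in \cite{BSV}\footnote{Numbering and comments refer to the arXiv version of August 2019.} solves the equations by iteration, which produces a Kilbas--Saigo or a Le Roy series. The difficulty is to see that these alternating series are monotone and to identify the laws. This is done by matching their coefficients with the moments of $\Y_\pm$ and $\Y_0$. The moments of $\Y_0$ come from \cite{CPY}. Those of $\Y_\pm$ come from the factorizations of Letemplier and Simon \cite{LS}, which rest on the Lamperti transform, infinite Beta products and Barnes' double Gamma function. A similar matching of moments is used in the recent paper \cite[Theorem 3.2]{BLSV}. Patie and Srapionyan \cite{PS} treat related eigenfunctions, again through the Lamperti transform.

We go in the opposite direction and start from the law. Replacing $x-t$ with $x-\sigma_t$ in \eqref{classic} and taking the expectation gives
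\begin{equation}\label{idea}
\bF(x)=\esp\Big[\exp\Big\{-\int_0^\infty h(x-\sigma_t)\,dt\Big\}\Big].
\end{equation}
One line of calculus shows that this function solves the integrated equation, and another shows that nothing else does. By scaling, \eqref{idea} is then visibly the announced law. We never need to know the distribution of $\Y_\pm$ or $\Y_0$.

The tools are classical. Formula \eqref{idea} is a Feynman--Kac formula, and Lemma \ref{FK} below is an instance of the method of Kac \cite{Kac}, reviewed for general Markov processes by Fitzsimmons and Pitman \cite{FP}. Probabilistic solutions of linear fractional equations on an interval are developed in \cite{HK}, and with variable coefficients in \cite{Kol}. Functions of the form \eqref{idea} are also mentioned in \cite{DTX} as a possible approach to a censored fractional equation. Lemma \ref{Abel} is Abel's inversion, and the idea of applying it to $dF$ is taken from Section 2 of \cite{BSV}. Our contribution is the observation that these tools, in their most elementary form, give the three theorems in full. No result of the papers above is used in the proof.

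Section 2 treats a general hazard rate, and Section 3 deduces the theorems. Section 4, which is not needed for the proof, recovers the series and answers a question of \cite{BSV} on other hazard rates.

\section{Existence and uniqueness for a fractional hazard rate}

In this section $\a\in(0,1)$, and all functions are Borel and defined on $J=\rl$ or on $J=(-\infty,0)$. Put $k_\beta(y)=y_+^{\beta-1}/\Ga(\beta)$. The Beta integral gives
\begin{equation}\label{Beta}
k_\a*k_{1-\a}=\Un_{(0,\infty)}.
\end{equation}
For $g\ge0$ let $\Ip g=k_\a*g$. For $F$ bounded and $a,b,x\in J$, let
\begin{equation}\label{D}
\begin{gathered}
\Delta_{a,b}F=\int_J\big(k_{1-\a}(b-y)-k_{1-\a}(a-y)\big)F(y)\,dy,\\
\Dp F(x)=\lim_{\varepsilon\to0}\varepsilon^{-1}\Delta_{x,x+\varepsilon}F,
\end{gathered}
\end{equation}
whenever the limit exists. The kernel in \eqref{D} is integrable, being $O(|y|^{-1-\a})$ at $-\infty$. If $k_{1-\a}*F$ converges, then $\Delta_{a,b}F$ is its increment and $\Dp F$ is its derivative.

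Fix $h:J\to[0,\infty)$ with $\Ip h<\infty$ on $J$, and define
$$A(x)=\int_0^\infty h(x-\sigma_t)\,dt,\qquad F_h(x)=1-\esp[e^{-A(x)}],\qquad x\in J.$$

\begin{theo}\label{main}
Suppose that $F_h$ is continuous on $J$.
\begin{itemize}
\item[(a)] One has $\Dp F_h=h\bF_h$ at every continuity point of $h$.
\item[(b)] If $F:J\to[0,1]$ is non-decreasing, $F(-\infty)=0$ and $\Dp F=h\bF$ almost everywhere, then $F=F_h$.
\end{itemize}
\end{theo}

\subsection{The integral equation}
The measures $\int_0^\infty\pb[\sigma_t\in dy]\,dt$ and $k_\a(y)\,dy$ both have Laplace transform $q^{-\a}$. They are therefore equal, that is,
\begin{equation}\label{pot}
\Ip g(x)=\esp\int_0^\infty g(x-\sigma_t)\,dt,\qquad g\ge0.
\end{equation}
In particular $\esp[A(x)]=\Ip h(x)$, so that $A(x)<\infty$ a.s.

\begin{lem}\label{FK}
A function $F:J\to[0,1]$ satisfies $F=\Ip(h\bF)$ on $J$ if and only if $F=F_h$.
\end{lem}

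\begin{proof}
Fix $x\in J$, let $(\cF_t)$ be the filtration of $\sigma$, and put
$$X_t=x-\sigma_t,\qquad h_t=h(X_t),\qquad A_t=\int_0^th_s\,ds,$$
so that $A_\infty=A(x)$. All integrands below are non-negative, so the integrals may be exchanged freely.

The Markov property gives $\esp[e^{-(A_\infty-A_t)}\,|\,\cF_t]=\bF_h(X_t)$. Hence, by \eqref{pot},
$$F_h(x)=\esp[1-e^{-A_\infty}]=\esp\int_0^\infty h_t\,e^{-(A_\infty-A_t)}\,dt=\esp\int_0^\infty h_t\,\bF_h(X_t)\,dt=\Ip(h\bF_h)(x).$$

Conversely, let $F=\Ip(h\bF)$. By \eqref{pot} and the Markov property,
$$F(X_t)=\esp\Big[\int_t^\infty h_s\,\bF(X_s)\,ds\,\Big|\,\cF_t\Big],\qquad t\ge0.$$
Take $t=0$ and insert the factor $1=e^{-A_s}+\int_0^sh_te^{-A_t}\,dt$ in the integral. This gives
\begin{align*}
F(x)&=\esp\int_0^\infty h_se^{-A_s}\,\bF(X_s)\,ds+\esp\int_0^\infty h_te^{-A_t}\Big(\int_t^\infty h_s\,\bF(X_s)\,ds\Big)dt\\
&=\esp\int_0^\infty h_te^{-A_t}\big(\bF(X_t)+F(X_t)\big)\,dt\;=\;\esp[1-e^{-A_\infty}]\;=\;F_h(x).\qedhere
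\end{align*}
\end{proof}

\subsection{The differential equation}

\begin{lem}\label{Abel}
If $g:J\to[0,\infty]$ and $F=\Ip g$ is bounded, then $\Dp F=g$ almost everywhere, and at every continuity point of $g$.
\end{lem}

\begin{proof}
Let $a<b$ in $J$ and let $K$ be the kernel in \eqref{D}. Since $\int|K|\,F<\infty$, Fubini's theorem and \eqref{Beta} give
$$\Delta_{a,b}F=\int_Jg(z)\Big(\int_JK(y)\,k_\a(y-z)\,dy\Big)dz=\int_Jg(z)\big(\Un_{\{z<b\}}-\Un_{\{z<a\}}\big)\,dz=\int_a^bg(z)\,dz.$$
Thus $g$ is locally integrable, and it remains to differentiate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Lemma \ref{FK} followed by Lemma \ref{Abel} with $g=h\bF_h$.

For (b), suppose first that $F$ is left-continuous, and set $g(x)=\int_Jk_{1-\a}(x-y)\,dF(y)$. By Tonelli's theorem and \eqref{Beta},
$$\Ip g(x)=\int_J\Un_{\{y<x\}}\,dF(y)=F(x).$$
Lemma \ref{Abel} gives $g=\Dp F=h\bF$ almost everywhere. Hence $F=\Ip(h\bF)$ everywhere, and $F=F_h$ by Lemma \ref{FK}.

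In general, $x\mapsto F(x-)$ differs from $F$ on a countable set, so it satisfies the same hypotheses and equals $F_h$. Since $F_h$ is continuous and $F$ is monotone, $F=F_h$.
\end{proof}

\section{Proof of the main theorems}

Each of the three equations will be written as $\Dp F=h\bF$ with $F(-\infty)=0$. For $\a\in(0,1)$, Theorem \ref{main} reduces the problem to checking that $\Ip h$ is finite and computing $F_h$.

For $\a\in\{0,1\}$ the solution is again $F_h$, for elementary reasons. If $\a=1$, then $\bF_h$ is \eqref{classic}, the only solution of the linear equation $F'=h\bF$ with the given boundary value. If $\a=0$, then $A(x)\elaw h(x)\L$, with the convention $h(-\infty)=0$. Hence $\bF_h=1/(1+h)$, the only solution of $F=h\bF$.

The computation of $F_h$ is the same for all $\a\in[0,1]$. It uses only the scaling property
\begin{equation}\label{scal}
(\sigma_{c^\a t})_{t\ge0}\elaw(c\,\sigma_t)_{t\ge0},\qquad c>0,
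\end{equation}
and the identity $\esp[e^{-zY}]=\pb[\L>zY]$ for $z\ge0$ and $Y\in\{\Y_+,\Y_-,\Y_0\}$. These three variables are a.s.\ positive because $\sigma_{0+}=0$. They are a.s.\ finite because each is distributed as a multiple of some $A(x)$, as the formulas below show.

\subsection{Proof of Theorem \ref{Weib}}
Take $J=\rl$ and $h(x)=\lbd x_+^{\rho-\a}$, so that
$$\Ip h(x)=\lbd\,\frac{\Ga(\rho+1-\a)}{\Ga(\rho+1)}\,x_+^\rho<\infty.$$
A distribution function with $F(0)=0$ satisfies $\Dp F=0=h\bF$ on $(-\infty,0)$, and $\Dp F=\Dap F$ on $(0,\infty)$. The equation is therefore $\Dp F=h\bF$ on $\rl\setminus\{0\}$. We have $A(x)=0$ for $x\le0$. For $x>0$, the substitution $t\to x^\a t$ and \eqref{scal} give $A(x)\elaw\lbd x^\rho\,\Y_+$. Hence
$$\bF_h(x)=\pb[\L>\lbd x_+^\rho\,\Y_+]=\pb\big[\W_\rho\times(\lbd\Y_+)^{-1/\rho}>x\big],\qquad x\in\rl.$$
So $F_h$ is the announced distribution function. It is continuous and vanishes at $0$, and Theorem \ref{main} applies.\qed

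\subsection{Proof of Theorem \ref{Fresh}}
Take $J=(-\infty,0)$ and $h(-x)=\lbd x^{-\rho-\a}$ for $x>0$, so that
$$\Ip h(-x)=\lbd\,\frac{\Ga(\rho)}{\Ga(\rho+\a)}\,x^{-\rho}<\infty.$$
If $F$ is a distribution function, then $G(-x)=\bF(x)$ defines a non-decreasing function on $J$ with $G(-\infty)=0$, and the equation reads $\Dp G=h\bG$. The same substitution gives $A(-x)\elaw\lbd x^{-\rho}\,\Y_-$. Hence
$$\bF_h(-x)=\pb[\L>\lbd x^{-\rho}\,\Y_-]=\pb\big[\F_\rho\times(\lbd\Y_-)^{1/\rho}\le x\big],\qquad x>0.$$
This is continuous, so by Theorem \ref{main} the equation holds if and only if $G=F_h$. That is, $F(x)=\bF_h(-x)$ is the announced distribution function, which vanishes at $0$.\qed

\subsection{Proof of Theorem \ref{Gumb}}
Take $J=\rl$ and $h(x)=\lbd^\a e^{\lbd x}$, so that $\Ip h(x)=e^{\lbd x}<\infty$. By \eqref{scal} with $c=\lbd$,
$$A(x)=\lbd^\a e^{\lbd x}\int_0^\infty e^{-\lbd\sigma_t}\,dt\elaw e^{\lbd x}\,\Y_0.$$
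Hence
$$\bF_h(x)=\pb[\L>e^{\lbd x}\,\Y_0]=\pb\big[\lbd^{-1}(\G-\log\Y_0)>x\big],\qquad x\in\rl.$$
This is continuous, and Theorem \ref{main} applies.\qed

\section{Further properties}

Throughout this section $\a\in(0,1)$.

\subsection{The Kilbas--Saigo and Le Roy series}
The series from which \cite{BSV} starts now follow from the iteration used there. With $Tf=\Ip(hf)$, Lemma \ref{FK} gives
$$\bF_h=\sum_{j<n}(-T)^j\Un+(-T)^n\bF_h,\qquad 0\le T^n\bF_h\le T^n\Un.$$
In the three cases of Section 3, the formulas for $\Ip h$ give $T^n\Un$ by induction, and $T^n\Un\to0$ because the ratio of consecutive terms tends to $0$. For $z\ge0$ we obtain
\begin{align*}
\esp[e^{-z\Y_+}]&=\sum_{n\ge0}(-z)^n\prod_{j=1}^n\frac{\Ga(j\rho+1-\a)}{\Ga(j\rho+1)},\\
\esp[e^{-z\Y_-}]&=\sum_{n\ge0}(-z)^n\prod_{j=1}^n\frac{\Ga(j\rho)}{\Ga(j\rho+\a)},\qquad\qquad
\esp[e^{-z\Y_0}]=\sum_{n\ge0}\frac{(-z)^n}{(n!)^\a}.
\end{align*}
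These are the Kilbas--Saigo functions $E_{\a,m,m-1}(-z)$ and $E_{\a,m,m-1/\a}(-z)$ with $m=\rho/\a$, and the Le Roy function. In particular all three are completely monotone, as found in \cite{BSV}.

\subsection{Other hazard rates}
Remarks 2.2(a) and 2.4(a) of \cite{BSV} ask whether hazard rates other than powers give rise to distribution functions. Formula \eqref{idea} shows that many do.

\begin{prop}
Let $H:(0,\infty)\to(0,\infty)$ be continuous, non-decreasing and unbounded, with $H(x)=O(x^\rho)$ at $0$ for some $\rho>0$. Each of the equations
$$\Dap F(x)=x^{-\a}H(x)\,\bF(x),\qquad\quad\Dm\bF(x)=x^{-\a}H(1/x)\,F(x)\qquad(x>0)$$
is solved by exactly one distribution function with $F(0)=0$.
\end{prop}

\begin{proof}
We argue as in Sections 3.1 and 3.2. The bound on $H$ makes $\Ip h$ finite. By \eqref{scal}, the variable $A(x)$ in the first case and the variable $A(-1/x)$ in the second are distributed, for $x>0$, as
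$$\int_0^\infty\Un_{\{\sigma_t<1\}}(1-\sigma_t)^{-\a}H\big(x(1-\sigma_t)\big)\,dt\qquad\text{and}\qquad\int_0^\infty(1+\sigma_t)^{-\a}H\Big(\frac{x}{1+\sigma_t}\Big)\,dt.$$
Both integrals are a.s.\ finite and non-decreasing in $x$. By dominated and monotone convergence they are continuous in $x$, with limits $0$ at $0$ and $\infty$ at $\infty$. So $F_h$ is continuous and non-decreasing from $0$ to $1$, and Theorem \ref{main} applies.
\end{proof}

\section*{Appendix}

\subsection*{A.1. The fractional derivatives}
For $\a\in(0,1)$ the usual definition of the Liouville derivative on the line is
$$\Dp f(x)=\frac{d}{dx}\,(k_{1-\a}*f)(x)=\frac1{\Ga(1-\a)}\,\frac{d}{dx}\int_{-\infty}^x(x-y)^{-\a}f(y)\,dy.$$
For $\a=0$ it is $f$, and for $\a=1$ it is $f'$. The operator $\Dap$ is $\Dp$ applied to the extension of $f$ by zero to the negative half-line. The operator $\Dm$ is its mirror image: $\Dm f(x)=\Dp\check f(-x)$ with $\check f(x)=f(-x)$. Definition \eqref{D} forms the difference quotient before integrating. It agrees with the usual one whenever the integral above converges, and it extends it to bounded functions in the same spirit as Marchaud's derivative \cite[\S5]{SKM}.

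\subsection*{A.2. Convergence of the Liouville integral}
Let $\a\in(0,1)$. A solution for the usual definition is a solution for \eqref{D}, so our uniqueness statements cover both. For existence in the usual sense, the integral has to converge at the solution found above. This is clear in Theorem \ref{Weib}. In Theorem \ref{Gumb} it follows from $F(x)\le\esp[A(x)]=e^{\lbd x}$.

In Theorem \ref{Fresh}, dominated convergence gives
$$x^\rho\,\bF(x)=x^\rho\,\esp\big[1-e^{-\lbd x^{-\rho}\Y_-}\big]\longrightarrow\lbd\,\esp[\Y_-]\in(0,\infty)\qquad\text{as }x\to\infty.$$
Hence $\int_x^\infty(y-x)^{-\a}\bF(y)\,dy$ is finite if and only if $\rho>1-\a$. In that case the theorem holds with the usual definition. If $\rho\le1-\a$, no distribution function solves the equation in the literal sense. The statement in \cite{BSV} must then be read with a regularization such as \eqref{D}, and we have proved it in that form.

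\end{document}
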